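\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\EXP}{{\rm EXP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\Box$\vspace{2mm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Bi-Lipschitz splitting and global smoothing of the\\ Finsler energy functional on the space of $H^1$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the energy functional of a $C^k$ Finsler metric, $2\le k\le\infty$, becomes a $C^k$ functional after composition with a single equivariant, locally bi-Lipschitz homeomorphism of the whole Hilbert manifold of $H^1$-curves. The boundary condition is only required to meet the diagonal cleanly, and the geodesics may be degenerate and non-isolated. We also obtain Lu's local splitting lemmas with bi-Lipschitz charts, for $C^2$ metrics and arbitrary smooth boundary conditions. The class $C^k$ cannot be raised to $C^{k+1}$, and the change of variables cannot be Fr\'echet differentiable at a geodesic along which the metric is not Riemannian. As an application, the Grove--Tanaka theorem on isometry invariant geodesics is proved for $C^2$ Finsler metrics.
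\end{abstract}

\section{Introduction and results}

Let $M$ be a connected smooth manifold of dimension $n\ge1$, and let $F$ be a $C^k$ Finsler metric on it, $2\le k\le\infty$. Thus $F$ is continuous and positively homogeneous on $TM$, and off the zero section it is positive, of class $C^k$, and satisfies $\partial_{vv}F^2>0$. Fix a smooth Riemannian metric $g$ on $M$ and a smooth submanifold $N\subset M\times M$ without boundary. With $I=[0,1]$, the set
$$
\Lambda=\Lambda_N(M)=\{\gamma\in H^1(I,M)\mid(\gamma(0),\gamma(1))\in N\}
$$
is a separable smooth Hilbert manifold. We give it the Riemannian metric
\begin{equation}\label{e:metric}
\ip{\xi}{\eta}=\int_0^1\bigl[g(\xi,\eta)+g(\nabla^g_{\dot\gamma}\xi,\nabla^g_{\dot\gamma}\eta)\bigr]dt,
\end{equation}
with norm $\|\cdot\|$ and distance $d$. The energy functional is
$$
\cL:\Lambda\to\R,\qquad \cL(\gamma)=\int_0^1F^2(\gamma,\dot\gamma)\,dt .
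$$
Its nonconstant critical points are the constant speed geodesics satisfying the natural boundary condition of $N$. Its gradient is locally Lipschitz \cite{Me}, but $\cL$ is twice differentiable at a geodesic only if $F$ is Riemannian along that geodesic \cite{AS,Ca}. So the Gromoll--Meyer theory \cite{GM1,GM2} does not apply to $\cL$ as it stands.

Several substitutes are known. Caponio, Javaloyes and Masiello \cite{CJM} proved Morse relations for non-conjugate endpoints. Abbondandolo and Schwarz \cite{AS} constructed a smooth pseudo-gradient for the action of a smooth convex Lagrangian of quadratic growth, when all critical points are nondegenerate. The closest work is that of Lu \cite{Lu}. For $k\ge5$, $n>1$ and certain totally geodesic $N$, he showed that near a nonconstant critical point, or near a critical circle, some homeomorphism brings $\cL$ to the Gromoll--Meyer normal form. His later papers \cite{Lu3,Lu4} develop parameterized versions for bifurcation theory. On manifolds they treat $C^2$ Lagrangians near one curve and $C^6$ Lagrangians near a nonconstant orbit, and they remain local.

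Our main result, Theorem~\ref{th:global}, replaces these local homeomorphisms by one locally bi-Lipschitz homeomorphism of $\Lambda$, which makes $\cL$ as smooth as $F$ everywhere at once. We begin with sharper forms of the local results.

\vspace{2mm}
\noindent{\bf Notation.} ${\bf B}_\delta(E)$ is the open ball of radius $\delta$ about $0$ in a normed space $E$. In estimates, $c$ and $C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$. Homology is singular homology with coefficients in a field $\K$.

\subsection{The case of a critical point}\label{s:1.1}

Let $\gamma_0$ be a nonconstant critical point of $\cL$. Put $H=T_{\gamma_0}\Lambda$, and let $X\subset H$ be the Banach space of its $C^1$ elements. Write $\EXP_\gamma(\xi)(t)=\exp_{\gamma(t)}\xi(t)$, where $\exp$ belongs to $g$. In Section~\ref{s:2.1} we correct $\EXP_{\gamma_0}$ at the endpoints to get a smooth chart $\Phi:{\bf B}_r(H)\to\Lambda$ with $\Phi(0)=\gamma_0$ and $d\Phi(0)={\rm id}$. If $N$ is totally geodesic near $(\gamma_0(0),\gamma_0(1))$, then $\Phi=\EXP_{\gamma_0}$.

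Put $f=\cL\circ\Phi$. We shall see that the second derivative of $f|_X$ at $0$ is represented by a self-adjoint Fredholm operator $B$ on $H$. Let $H=H^0\oplus H^-\oplus H^+$ be its decomposition into null, negative and positive spaces, with orthogonal projections $P^0,P^-,P^+$. The spaces $H^0$ and $H^-$ are finite dimensional and lie in $X$. For small $x\in H^0$ the equation
\begin{equation}\label{e:h}
(P^-+P^+)\nabla f(x+h(x))=0
\end{equation}
has a unique solution $h(x)\in X\cap(H^-\oplus H^+)$ that is small in $X$. Set $\cL^\circ(x)=f(x+h(x))$.

\begin{theorem}\label{th:point}
The map $h$ is of class $C^{k-1}$ into $X$, and $\cL^\circ$ is of class $C^k$. There are $\delta>0$ and a bi-Lipschitz homeomorphism $\psi$ of ${\bf B}_\delta(H)$ onto an open neighborhood of $0=\psi(0)$ such that
\begin{equation}\label{e:split}
\cL\circ\Phi\circ\psi(\xi)=\|P^+\xi\|^2-\|P^-\xi\|^2+\cL^\circ(P^0\xi).
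\end{equation}
It has the following further properties.
\begin{description}
\item[(i)] $P^0\psi=P^0$; $\psi(x)=x+h(x)$ for $x\in H^0$; and $\psi(\xi)\in H^-$ if and only if $\xi\in H^-$.
\item[(ii)] Let $\mathcal W$ be $X$ or $H\cap W^{1,p}$, $2\le p\le\infty$. Then $\psi(\xi)\in\mathcal W$ if and only if $\xi\in\mathcal W$, and $\psi$ restricts to a homeomorphism for the topology of $\mathcal W$.
\item[(iii)] $\psi$ commutes with every orthogonal transformation of $H$ that preserves $f$.
\item[(iv)] If $H'\subset H$ is a closed subspace with $\nabla f({\bf B}_r(H'))\subset H'$, then the $P^\star$ preserve $H'$, and $\psi(\xi)\in H'$ if and only if $\xi\in H'$.
\end{description}
\end{theorem}

In \cite[Theorems 1.1, 1.5]{Lu} the map $\psi$ is a homeomorphism, $h$ and $\cL^\circ$ are $C^{k-3}$, and compatibility with the $C^1$-topology is obtained on the finite dimensional space $H^0\oplus H^-$. Property (iv) gives the inherited splitting of \cite[Theorem 1.4]{Lu} without conditions (i) and (iv) of that theorem.

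\subsection{The case of a critical orbit}

Let $\II$ be a diffeomorphism of $M$ preserving $F$ and $g$, and let $N=G(\II)$ be its graph. Curves in $\Lambda$ extend to $\R$ by $\gamma(t+1)=\II\gamma(t)$. The shifts $(s\cdot\gamma)(t)=\gamma(t+s)$ define a continuous action of $\R$ on $\Lambda$ and $T\Lambda$, by isometries preserving $\cL$. Let $\gamma_0$ be a nonconstant periodic critical point and let $\cO=\R\cdot\gamma_0$, which need not be isolated. Define a bundle $N\cO\to\cO$ by
\begin{equation}\label{e:normal}
N\cO_\gamma=\Bigl\{\xi\in T_\gamma\Lambda\Bigm|\int_0^1g(\xi,\dot\gamma)\,dt=0\Bigr\}.
\end{equation}
If $k\ge3$, one may use instead the normal bundle for (\ref{e:metric}), as in \cite[Theorem 1.7]{Lu}. Let $N\cO(\delta)$ be the bundle of open $\delta$-balls. The definitions of Section~\ref{s:1.1}, applied to $\cL\circ\EXP_\gamma$ on the fiber $N\cO_\gamma$, give projections $P_\gamma^\star$ and a $C^k$ function $\cL_\gamma^\circ$.

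\begin{theorem}\label{th:orbit}
For small $\delta>0$ there is an $\R$-equivariant fiber-preserving homeomorphism $\Upsilon$ of $N\cO(\delta)$ onto an open neighborhood of the zero section, such that $\EXP\circ\Upsilon$ is a homeomorphism onto an open neighborhood of $\cO$ and
$$
\cL\circ\EXP\circ\Upsilon(\gamma,\xi)=\|P^+_\gamma\xi\|^2-\|P^-_\gamma\xi\|^2+\cL^\circ_\gamma(P^0_\gamma\xi).
$$
The fiber maps $\Upsilon_\gamma$ are uniformly bi-Lipschitz and have properties {\rm(i)--(iv)} of Theorem~\ref{th:point}.
\end{theorem}

\subsection{The whole path space}

Let $N$ be arbitrary again. It \textsf{meets the diagonal $\triangle$ cleanly} if $N\cap\triangle$ is locally a submanifold, with tangent spaces $TN\cap T\triangle$. This holds for the graph of any isometry of $g$, and so for the free loop space. It also holds for $M_0\times M_1$ when the submanifolds $M_0,M_1$ are disjoint, transverse or equal, or when one of them is a point.

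By a \textsf{symmetry group} we mean a compact group $\cG$ acting on $\Lambda$ by smooth isometries that preserve $\cL$, such that the induced action on $T\Lambda$ is continuous. Examples are $S^1$ on the free loop space, and $O(2)$ if $F$ is reversible. If $M$ is closed and $N=G(\II)$ is as above, another example is
\begin{equation}\label{e:group}
\cG=\bigl(\overline{\langle\II\rangle}\times\R\bigr)\big/\langle(\II^{-1},1)\rangle,
\end{equation}
where the closure is taken in the isometry group of $g$. This group contains all the shifts.

\begin{theorem}\label{th:global}
Let $F$ be of class $C^k$, $2\le k\le\infty$, let $N$ meet the diagonal cleanly, and let $\cG$ be a symmetry group. Then there is a $\cG$-equivariant, locally bi-Lipschitz homeomorphism $\Psi:\Lambda\to\Lambda$ such that
$$
\cE:=\cL\circ\Psi\quad\hbox{is of class $C^k$ on all of $\Lambda$.}
$$
Given a continuous function $\varepsilon:\Lambda\to(0,\infty)$, one can also arrange the following.
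\begin{description}
\item[(i)] $\Psi$ fixes every critical point of $\cL$, moves each other point along its gradient line, and is equivariantly isotopic to the identity. Each of $d(\Psi\gamma,\gamma)$, $|\cE-\cL|(\gamma)$ and $\|\nabla\cE-\nabla\cL\|(\gamma)$ is at most $\varepsilon(\gamma)$.
\item[(ii)] For some continuous function $C\ge1$ on $\Lambda$,
$$
\|\nabla\cE\|\le C\|\nabla\cL\|,\qquad \ip{\nabla\cE}{\nabla\cL}\ge C^{-1}\|\nabla\cL\|^2 .
$$
In particular $\cE$ and $\cL$ have the same critical points.
\item[(iii)] At each nonconstant critical point, the Hessian of $\cE$ is Fredholm and has the same kernel and Morse index as $B$. The constant curves form a nondegenerate manifold of minima of $\cE$.
\item[(iv)] If $\cL$ satisfies the Palais--Smale condition, so does $\cE$.
\end{description}
\end{theorem}

No compactness or completeness is assumed, and nothing is assumed about the set of geodesics. Transporting the atlas by $\Psi$ gives a smooth structure on $\Lambda$, locally Lipschitz equivalent to the usual one, in which $\cL$ itself is $C^k$. By (ii), $-\nabla\cE$ is an invariant $C^{k-1}$ vector field with Lyapunov function $\cL$. This is a Finsler counterpart of the smooth pseudo-gradient of \cite{AS} which needs no nondegeneracy.

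The next result shows that the regularity in Theorems~\ref{th:point} and~\ref{th:global} cannot be improved.

\begin{theorem}\label{th:sharp}
Let $\gamma_0$ and $f$ be as in Section~\ref{s:1.1}, and let $\psi$ denote a bi-Lipschitz homeomorphism between open neighborhoods of $0$ in $H$ with $\psi(0)=0$.
\begin{description}
\item[(a)] If $f\circ\psi$ is $C^2$ and $\psi$ is Fr\'echet differentiable at $0$, then $F^2(\gamma_0(t),\cdot)$ is a quadratic form for every $t$.
\item[(b)] For each finite $k\ge2$ there is an example with $F$ of class $C^k$ and $N\cap\triangle=\emptyset$ in which no such $\psi$ makes $f\circ\psi$ of class $C^{k+1}$.
\end{description}
\end{theorem}

\subsection{An application}

A nonconstant geodesic $c:\R\to M$ is \textsf{$\II$-invariant} if $\II\circ c=c(\cdot+s)$ for some $s>0$. We count such geodesics up to increasing affine changes of parameter. Let $C^0(I,M)^\II$ be the space of continuous paths with $x(1)=\II x(0)$.

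\begin{theorem}\label{th:appl}
Let $F$ be a $C^2$ Finsler metric on a closed connected manifold $M$ of dimension $n$. Let $\II$ be a diffeomorphism preserving $F$ and some smooth Riemannian metric. If there are only finitely many $\II$-invariant geodesics, then for every field $\K$,
$$
\sup_{q>n}\ \dim H_q\bigl(C^0(I,M)^\II;\K\bigr)<\infty .
$$
\end{theorem}

The Riemannian theorem goes back to Gromoll and Meyer \cite{GM2}, Grove and Tanaka \cite{GT}, and Tanaka \cite{Ta}. Lu \cite[Theorem 1.15]{Lu} proved the statement for $C^5$ Finsler metrics and degrees $q\ge2n$. Merry and Naef \cite{MN} have a version for smooth Reeb flows and strict contactomorphisms that are contact-isotopic to the identity.

\subsection{Concluding remarks}

Several ingredients are borrowed. Solving (\ref{e:h}) in the $C^1$-topology follows \cite{Ji,CJM,Lu}. Maximizing over $H^-$ and rescaling along rays is the method of Duc, Hung and Khai \cite{DHK}, used with parameters in \cite{Lu2}. Abstract Morse lemmas for $C^{1,1}$ functions were given earlier by Ioffe and Schwartzman \cite{IS}. The last step in the construction of $\Psi$ is the path method of Moser and Palais \cite{Mos,Pa}, with a vector field of the type used by Kuo \cite{Ku}. The test curves for Theorem~\ref{th:sharp}(a) are of the kind used in \cite{AS,Ca}. Section~\ref{s:6} follows the general plan of \cite{GM2,GT,Ta}.

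The main new point is that the inequalities (\ref{e:model}) below can be satisfied near every critical point by a function with no loss of derivatives, and that they survive patching and averaging.

If $N$ does not meet the diagonal cleanly, the proof of Theorem~\ref{th:global}(i)--(iii) still applies to the open manifold $\{\cL>0\}$. We make no claim at the constant curves in that case.

\vspace{2mm}
\noindent{\bf Organization of this paper}. Theorems~\ref{th:point} and~\ref{th:orbit} are proved in Section~\ref{s:2}, Theorem~\ref{th:global} in Section~\ref{s:3}, and Theorem~\ref{th:sharp} in Section~\ref{s:4}. Section~\ref{s:5} contains three lemmas which are used earlier and are independent of the rest. Section~\ref{s:6} treats the application.

\section{Proofs of Theorems~\ref{th:point} and~\ref{th:orbit}}\label{s:2}

\subsection{The functional in a suitable chart}\label{s:2.1}

We first recall the regularity of a critical point $\gamma$. In local coordinates the momentum $\partial_vF^2(\gamma,\dot\gamma)$ is absolutely continuous, with derivative $\partial_xF^2(\gamma,\dot\gamma)$. The Legendre map is a homeomorphism, and a $C^{k-1}$ diffeomorphism off the zero section. Hence $\gamma$ is $C^1$. On the open set $\{\dot\gamma\ne0\}$ it is $C^k$, and $F(\gamma,\dot\gamma)$ is locally constant there by conservation of energy. So a nonconstant critical point is $C^k$ and has constant nonzero speed.

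For the moment let $\gamma_0$ be any $C^1$ curve. A parallel $g$-orthonormal frame $e_1,\dots,e_n$ identifies the $H^1$ fields along $\gamma_0$ isometrically with $E=H^1(I,\R^n)$. The map $\EXP$ is smooth near the zero section of $TH^1(I,M)$, so its restriction $\EXP_{\gamma_0}$ to one fiber is a smooth chart. For $|x|<\varrho$, with $\varrho$ small, put
$$
\phi(t,x)=\exp_{\gamma_0(t)}\sum_i x_ie_i(t),\qquad L(t,x,v)=F^2(\phi,\partial_t\phi+\partial_x\phi[v]).
$$
Then $\hat f:=\cL\circ\EXP_{\gamma_0}$ is given by $\hat f(\xi)=\int_0^1L(t,\xi,\dot\xi)\,dt$. With $S=1+|v|+|v'|$ we have
\begin{equation}\label{e:L}
\begin{gathered}
|L_v(t,x,v)-L_v(t,x',v')|\le C|v-v'|+CS|x-x'|,\\
|L_x(t,x,v)-L_x(t,x',v')|\le CS|v-v'|+CS^2|x-x'|,\\
(L_v(t,x,v)-L_v(t,x,v'))\cdot(v-v')\ge c|v-v'|^2 .
\end{gathered}
\end{equation}
To see this, write $L(t,x,v)=L^0(t,x,v+\omega(t,x))$, where $L^0=F^2(\phi,\partial_x\phi[v])$ and $\omega=(\partial_x\phi)^{-1}\partial_t\phi$. For $L^0$ the estimates follow from homogeneity, by varying $x$ and $v$ separately. Indeed, its first derivatives vanish at $v=0$, and a nontrivial segment in the $v$-space meets $0$ at most once. The estimates pass to $L$ because $\omega$ and its $x$-derivatives are bounded.

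For $\alpha\in L^2$ and $\beta\in L^1$, let $u=\mathcal R(\alpha,\beta)\in E$ represent the functional $\eta\mapsto\int(\alpha\cdot\dot\eta+\beta\cdot\eta)$. Then
\begin{equation}\label{e:riesz}
\dot u(t)=\alpha(t)+\int_0^t(u-\beta),\qquad
\nabla\hat f(\xi)=\mathcal R\bigl(L_v(\cdot,\xi,\dot\xi),L_x(\cdot,\xi,\dot\xi)\bigr).
\end{equation}
The operator $\mathcal R$ is bounded from $L^2\times L^1$ to $E$, and from $C^0\times L^1$ to $C^1$. By (\ref{e:L}), on each $E$-bounded subset of $\{\|\xi\|_\infty<\varrho\}$ the map $\nabla\hat f$ is Lipschitz and satisfies
\begin{equation}\label{e:garding}
\ip{\nabla\hat f(a)-\nabla\hat f(b)}{a-b}\ge c\|a-b\|^2-C\|a-b\|_\infty^2 .
\end{equation}
In particular $\nabla\cL$ is locally Lipschitz on $\Lambda$.

Now suppose $\gamma_0\in\Lambda$. Near $0$, the submanifold $N'=\{(x,x')\mid(\phi(0,x),\phi(1,x'))\in N\}$ of $\R^{2n}$ is a graph over $V=T_0N'$. That is, it consists of the points $v+\nu(v)$, where $\nu=(\nu_0,\nu_1)$ is smooth with values in $V^\perp$, $\nu(0)=0$ and $d\nu(0)=0$. On $H_V=\{\xi\in E\mid(\xi(0),\xi(1))\in V\}=T_{\gamma_0}\Lambda$ put
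$$
\theta(\xi)(t)=\xi(t)+(1-t)\,\nu_0(\xi(0),\xi(1))+t\,\nu_1(\xi(0),\xi(1)),\qquad \Phi=\EXP_{\gamma_0}\circ\theta .
$$
Then $\Phi$ is a smooth chart of $\Lambda$ near $\gamma_0$. In the totally geodesic case $\nu=0$.

Let $r_1,\dots,r_{2n}\in E$ represent the components of $\xi\mapsto(\xi(0),\xi(1))$. They solve $\ddot r=r$, so they are smooth, and their span contains $E\ominus H_V$. Hence the next proposition applies to $H=H_V$.

\begin{proposition}\label{p:chart}
Let $\gamma_0$ be a nonconstant critical point. Let $H\subset H_V$ be a closed subspace such that $E\ominus H$ is a finite dimensional space of $C^1$ functions. Put $X=H\cap C^1$ and $f=\hat f\circ\theta|_H$. Then $X$ is dense in $H$, and the following hold near $0$.
\begin{description}
\item[(A1)] $\nabla f$ is Lipschitz and $\nabla f(0)=0$.
\item[(A2)] There is a closed subspace $Y_0\subset H$ of finite codimension such that
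$\ip{\nabla f(a)-\nabla f(b)}{a-b}\ge c\|a-b\|^2$ whenever $a-b\in Y_0$.
\item[(A3)] There is a bounded self-adjoint operator $B$ such that, for each $e\in H$,
$$
s^{-1}\bigl(\nabla f(a+se)-\nabla f(a)\bigr)\to Be\quad\hbox{as $(a,s)\to(0,0)$ in $H\times(\R\setminus\{0\})$}.
$$
\item[(A4)] $\nabla f$ is a $C^{k-1}$ map from a neighborhood of $0$ in $X$ to $X$, with derivative $B|_X$ at $0$. If $u\in H$, $\lambda\le0$ and $Bu-\lambda u\in X$, then $u\in X$.
\end{description}
\end{proposition}

\pf The orthogonal projection $P:E\to H$ is bounded on $C^1$, so $X$ is dense in $H$. By the chain rule,
\begin{equation}\label{e:chain}
\nabla f(\xi)=P\nabla\hat f(\theta\xi)+\sum_{i=1}^{2n}\lambda_i\bigl(\xi,\nabla\hat f(\theta\xi)\bigr)Pr_i,
\end{equation}
where the $\lambda_i$ are smooth real functions, linear in the second variable. This gives (A1).

Let $Y_0$ consist of the $u\in H$ that vanish at $0,1/l,2/l,\dots,1$. On this space $\|u\|_\infty^2\le\|u\|^2/l$. If $u=a-b\in Y_0$, then $\theta a-\theta b=u$ and $d\theta(a)u=d\theta(b)u=u$. So (\ref{e:garding}) gives (A2) for large $l$.

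Since $\dot\gamma_0\ne0$, the $(x,v)$-derivatives of $L$ up to order $k$ exist and are continuous near $I\times\{0\}\times\{0\}$. Taking coefficients at $(t,0,0)$, define
$$
\hat Be=\mathcal R(L_{vv}\dot e+L_{vx}e,\ L_{xv}\dot e+L_{xx}e).
$$
Let $e\in C^1$ and $(a,s)\to0$. Then $(a,\dot a)\to0$ in measure. Hence the difference quotients of $L_v$ and $L_x$ at $(t,a,\dot a)$, in the direction $(e,\dot e)$, converge in measure to the two arguments of $\mathcal R$ above. By (\ref{e:L}) they are bounded by $C(1+|\dot a|)$ and $C(1+|\dot a|)^2$ respectively. Since $(1+|\dot a|)^2\to1$ in $L^1$, Vitali's theorem gives convergence in $L^2$ and $L^1$ respectively. This proves the limit in (A3) for $\hat f$, $\hat B$ and $e\in C^1$. It extends to all $e\in E$ because $\nabla\hat f$ is Lipschitz.

We have $\theta(a+se)=\theta(a)+se+o(s)$ as $(a,s)\to0$. So (\ref{e:chain}) gives the limit for $f$, where $B-P\hat B|_H$ has its range in the span of the $Pr_i$.

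Near $0$ in $C^1$, the maps $\xi\mapsto L_v(\cdot,\xi,\dot\xi)$ and $\xi\mapsto L_x(\cdot,\xi,\dot\xi)$ are $C^{k-1}$ into $C^0$. With (\ref{e:riesz}) and (\ref{e:chain}) this gives the first part of (A4). In particular $\ip{B\cdot}{\cdot}$ is the second derivative at $0$ of the $C^2$ function $f|_X$, so $B$ is self-adjoint. Finally, (\ref{e:riesz}) shows that $\frac d{dt}(Bu-\lambda u)$ differs from $(L_{vv}(t,0,0)-\lambda)\dot u$ by a continuous function. For $\lambda\le0$ this matrix is continuous and invertible, which gives the second part of (A4). \qed

\subsection{Completing the proof of Theorem~\ref{th:point}}\label{s:2.2}

This subsection uses only (A1)--(A4). By (A2) and (A3), $\ip{By}{y}\ge c\|y\|^2$ on $Y_0$. The spectral subspace of $B$ for $(-\infty,c/2]$ therefore meets $Y_0$ trivially, and so has finite dimension. Thus $B$ is Fredholm and uniformly positive on $H^+$, and $H^0\oplus H^-$ is spanned by finitely many eigenvectors. These lie in $X$ by (A4). Put
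$$
J=P^+-P^-,\qquad R(a)=\nabla f(a)-Ba .
$$

\begin{lemma}\label{l:mono}
Let $Z\subset H$ be finite dimensional, with orthogonal projection $P_Z$, and let $\epsilon>0$. For all $a,b$ sufficiently near $0$,
\begin{align}
\|R(a)-R(b)\|&\le\epsilon\|a-b\|\qquad\hbox{if }a-b\in Z,\label{e:R1}\\
\|P_Z(R(a)-R(b))\|&\le\epsilon\|a-b\|.\label{e:R2}
\end{align}
Moreover, on some neighborhood of $0$,
\begin{equation}\label{e:mono}
\ip{\nabla f(a)-\nabla f(b)}{J(a-b)}\ge c\|a-b\|^2\qquad\hbox{if }P^0a=P^0b .
\end{equation}
\end{lemma}

\pf For (\ref{e:R1}), pass from $b$ to $a$ along the directions of an orthonormal basis of $Z$, and apply (A3) to each step. For (\ref{e:R2}), let $e$ belong to this basis and put $a_\tau=b+\tau(a-b)$. Then
$$
\frac{f(a+se)-f(a)}s-\frac{f(b+se)-f(b)}s=\int_0^1\Bigl\langle\frac{\nabla f(a_\tau+se)-\nabla f(a_\tau)}s,\,a-b\Bigr\rangle d\tau .
$$
Letting $s\to0$ and using (A3), we get $\ip{R(a)-R(b)}{e}=o(\|a-b\|)$ as $a,b\to0$.

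For (\ref{e:mono}), put $Y=Y_0\cap H^+$. Let $Z'$ be the orthogonal complement of $Y$ in $H^+$ for the inner product $\ip{B\cdot}{\cdot}$, and take $Z=Z'\oplus H^-$. Write $a-b=z+y$ with $z\in Z$ and $y\in Y$. Then $\|z\|+\|y\|\asymp\|a-b\|$, $Jz\in Z$, and $\ip{By}{Jz}=\ip{Bz}{y}=0$. The left side of (\ref{e:mono}) equals
$$
\ip{\nabla f(a)-\nabla f(b)}{Jz}+\ip{\nabla f(a)-\nabla f(b+y)}{y}+\ip{\nabla f(b+y)-\nabla f(b)}{y}.
$$
Apply (\ref{e:R2}), (\ref{e:R1}) and (A2) to these three terms. The sum is at least $\ip{Bz}{Jz}+c\|y\|^2-C\epsilon\|a-b\|^2$. Since $\ip{Bz}{Jz}\ge c\|z\|^2$, a small $\epsilon$ gives the claim. \qed

\noindent{\bf Step 1}. \textsf{The reduced function.} By (A4), $B$ is an automorphism of $X\cap(H^-\oplus H^+)$. The implicit function theorem in $X$ gives the $C^{k-1}$ solution $h$ of (\ref{e:h}), with $h(0)=0$ and $dh(0)=0$. It is the limit of the iteration
\begin{equation}\label{e:it1}
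y\mapsto y-B^{-1}(P^-+P^+)\nabla f(x+y)
\end{equation}
started at $y=0$. By (\ref{e:h}) we have $\nabla\cL^\circ(x)=\nabla f(x+h(x))\in H^0$. The right side is $C^{k-1}$, so $\cL^\circ$ is $C^k$.

\vspace{2mm}
\noindent{\bf Step 2}. \textsf{Maximizing over $H^-$.} Let $\zeta\in H^0\oplus H^+$ be small. By (\ref{e:R2}), the map
\begin{equation}\label{e:it2}
u\mapsto-B^{-1}P^-R(\zeta+u)
\end{equation}
is a contraction of a small closed ball in $H^-$, and it is Lipschitz in $\zeta$. Its fixed point $\sigma(\zeta)$ is the unique small solution of $P^-\nabla f(\zeta+u)=0$. The map $\sigma$ is Lipschitz, and $\sigma(x+P^+h(x))=P^-h(x)$.

Put $f_1(\zeta)=f(\zeta+\sigma(\zeta))$. By (A1),
$$
f_1(\zeta')-f_1(\zeta)=\ip{\nabla f(\zeta+\sigma(\zeta))}{\zeta'-\zeta}+O(\|\zeta'-\zeta\|^2).
$$
So $\nabla f_1(\zeta)=\nabla f(\zeta+\sigma(\zeta))$, which is Lipschitz. This vector has no component in $H^-$. Therefore (\ref{e:mono}) gives $\ip{\nabla f_1(\zeta)-\nabla f_1(\zeta')}{\zeta-\zeta'}\ge c\|\zeta-\zeta'\|^2$ whenever $\zeta-\zeta'\in H^+$.

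\vspace{2mm}
\noindent{\bf Step 3}. \textsf{Rescaling.} For $x\in H^0$, $u\in H^-$ and $y\in H^+$ put
$$
q_-(\zeta,u)=f_1(\zeta)-f(\zeta+\sigma(\zeta)+u),\qquad q_+(x,y)=f_1(x+P^+h(x)+y)-\cL^\circ(x).
$$
By (\ref{e:mono}) and Step 2, both functions satisfy the hypotheses of Lemma~\ref{l:radial}. Given a small $a\in H$, define
$$
x=P^0a,\qquad \zeta=(P^0+P^+)a,\qquad u=P^-a-\sigma(\zeta),\qquad y=P^+a-P^+h(x).
$$
Then $f(a)=\cL^\circ(x)+q_+(x,y)-q_-(\zeta,u)$. The map
$$
a\longmapsto x+\sqrt{q_-(\zeta,u)}\,\frac u{\|u\|}+\sqrt{q_+(x,y)}\,\frac y{\|y\|}
$$
is the composition of four maps: the shear by $\sigma$, the map of Lemma~\ref{l:radial} for $q_-$, the shear by $P^+h$, and the map of that lemma for $q_+$. Each is a bi-Lipschitz homeomorphism between neighborhoods of $0$. Its inverse $\psi$, restricted to a small ball, satisfies (\ref{e:split}). It has the form
\begin{equation}\label{e:psi}
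\psi(\xi)=\zeta+\sigma(\zeta)+\mu(\xi)P^-\xi,\qquad \zeta=P^0\xi+P^+h(P^0\xi)+\lambda(\xi)P^+\xi .
\end{equation}
The scalars $\lambda$ and $\mu$ lie between two positive constants. They are continuous on $\{P^+\xi\ne0\}$ and $\{P^-\xi\ne0\}$ respectively.

\vspace{2mm}
\noindent{\bf Step 4}. \textsf{The further properties.} Property (i) can be read from (\ref{e:psi}).

The map $\xi\mapsto\psi(\xi)-\lambda(\xi)P^+\xi$ is continuous from $H$ to $X$. The map $\xi\mapsto\lambda(\xi)P^+\xi$ is continuous on $\mathcal W$, also where $P^+\xi=0$, because $\lambda$ is bounded. The same argument applies to $\psi^{-1}$, whose $H^+$-component at $a$ is $\lambda^{-1}P^+(a-h(P^0a))$. This proves (ii).

An orthogonal transformation preserving $f$ commutes with $\nabla f$, $B$ and the $P^\star$. It therefore commutes with the iterations (\ref{e:it1}) and (\ref{e:it2}), and so with $h$ and $\sigma$. It then preserves $q_\pm$, which gives (iii).

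In (iv), (A3) gives $BH'\subset H'$. So the projection onto $H'$ commutes with $B$ and the $P^\star$. For $x,\zeta\in H'$, both iterations started at $0$ remain in $H'$. The formulas for $\psi$ and $\psi^{-1}$ now give (iv). \qed

\subsection{Proof of Theorem~\ref{th:orbit}}

Let $\alpha$ be the least period of $\gamma_0$. Since $\gamma_0$ is $C^2$, the map $s\mapsto s\cdot\gamma_0$ is a $C^1$ embedding of $\R/\alpha\Z$ in $\Lambda$. The formula $\xi\mapsto\int g(\xi,\dot\gamma)\,dt$ defines a smooth invariant $1$-form on $\Lambda$ which does not vanish on $T\cO$. So (\ref{e:normal}) is an invariant $C^1$ complement of $T\cO$. If $k\ge3$, then $\gamma\mapsto\dot\gamma$ is a $C^1$ section over $\cO$, and the normal bundle for (\ref{e:metric}) is also such a complement. By the inverse function theorem and compactness of $\cO$, for small $\epsilon$ the map $\EXP$ is an equivariant $C^1$ diffeomorphism of $N\cO(\epsilon)$ onto a neighborhood of $\cO$.

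Take $H=N\cO_{\gamma_0}$. The space $E\ominus H$ is spanned by $E\ominus H_V$ and one more $C^1$ function, namely $\mathcal R(0,\dot\gamma_0)$ or $\dot\gamma_0$, according to the choice of bundle. So Proposition~\ref{p:chart} applies with $\theta={\rm id}$, and Section~\ref{s:2.2} gives $\psi$. By (iii), $\psi$ commutes with the shift by $\alpha$. Hence $\Upsilon(s\cdot\xi)=s\cdot\psi(\xi)$ is well defined. The map $(s,\xi)\mapsto s\cdot\xi$ gives local topological trivializations of $N\cO$ which are isometric on fibers. Thus $\Upsilon$ has all the stated properties. \qed

\section{Proof of Theorem~\ref{th:global}}\label{s:3}

Let $K$ be the critical set of $\cL$, and put $\kappa=\|\nabla\cL\|$. We call a $C^1$ function $u$ on an open subset of $\Lambda$ a \textsf{model} if
\begin{equation}\label{e:model}
|u-\cL|\le C\kappa^2,\qquad\|\nabla u\|\le C\kappa,\qquad\ip{\nabla u}{\nabla\cL}\ge C^{-1}\kappa^2
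\end{equation}
with a locally bounded function $C\ge1$. We construct an invariant $C^k$ model on all of $\Lambda$, and then conjugate it to $\cL$.

\vspace{2mm}
\noindent{\bf Step 1}. \textsf{Every $\gamma_0\in K$ has a neighborhood carrying a $C^k$ model.}

We use a chart whose differential at $0$ is the identity of $T_{\gamma_0}\Lambda$. In it the metric tends in operator norm to the constant inner product at $0$. So it suffices to verify (\ref{e:model}) for the constant inner product, and then to shrink the neighborhood. All symbols $o(\cdot)$ in this step refer to $a\to0$.

Suppose first that $\gamma_0$ is nonconstant. Write $a=x+y$ with $x\in H^0$ and $y\in H^-\oplus H^+$. Put
$$
b=x+h(x),\qquad w_0=a-b,\qquad \pi=\nabla f(b)=\nabla\cL^\circ(x),\qquad D=\|\pi\|+\|w_0\|.
$$
By (A1), (\ref{e:R2}) and (\ref{e:mono}), we have $\nabla f(a)=\pi+e$ with
$$
\|e\|\le C\|w_0\|,\qquad P^0e=o(\|w_0\|),\qquad\ip{e}{Jw_0}\ge c\|w_0\|^2 .
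$$
If $k=\infty$, let $w=w_0$. Otherwise let $w$ be given by Lemma~\ref{l:reg} with $l=k-1$. In both cases the function
$$
u(a)=\cL^\circ(x)+\tfrac12\ip{Jw}{w}
$$
is $C^k$. Also $w=w_0+o(\|w_0\|)$ and $dw(a)\to P^-+P^+$. Hence $\nabla u=\pi+Jw_0+o(\|w_0\|)$, and
$$
\ip{\nabla u}{\nabla f}=\|\pi\|^2+\ip{e}{Jw_0}+o(D^2)\ge cD^2 .
$$
Both gradients are $O(D)$, so this forces
\begin{equation}\label{e:gradsize}
\|\nabla f(a)\|\asymp\|\nabla\cL^\circ(x)\|+\|y-h(x)\|=D .
\end{equation}
Since $\pi\perp w_0$, (A1) gives $f(a)-f(b)=O(\|w_0\|^2)$, and so $u-f=O(D^2)$. Thus $u$ is a model.

Now suppose that $\gamma_0$ is constant. Then $L=L(x,v)$ is positively $2$-homogeneous in $v$. By cleanness, the constant curves form a smooth submanifold of $\Lambda$ near $\gamma_0$, whose tangent space $Z$ consists of all constants in $H_V$. We may therefore replace $\theta$ by a smooth parametrization $\vartheta$, with the same value and differential at $0$, which sends points of $Z$ to constants. Let $f=\hat f\circ\vartheta$.

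The space $H_V\ominus Z$ contains no nonzero constant. By compactness of the embedding $H^1\subset L^2$, it follows that $\|\dot y\|_{L^2}\ge c\|y\|$ on it. For $a=z+y$ with $z\in Z$ and $y\perp Z$, we have
$$
\xi:=\vartheta(a)=\vartheta(z)+y+o(\|y\|),\qquad \eta:=d\vartheta(a)y=y+o(\|y\|).
$$
Hence $\dot\eta-\dot\xi=o(\|y\|)$ in $L^2$. Euler's identity and the bounds $|L_v|\le C|v|$, $|L_x|\le C|v|^2$ give
$$
\ip{\nabla f(a)}{y}=\int_0^1(L_v\cdot\dot\eta+L_x\cdot\eta)\,dt=2\int_0^1L(\xi,\dot\xi)\,dt+o(\|y\|^2)\ge c\|y\|^2 .
$$
Both $f$ and its Lipschitz gradient vanish on $Z$. So $\|\nabla f\|\asymp\|y\|$ and $f=O(\|y\|^2)$. Therefore $u=\frac12\|y\|^2$ is a smooth model.

\vspace{2mm}
\noindent{\bf Step 2}. \textsf{A $C^k$ model near $K$.}

On the union of these neighborhoods, patch the local models by a smooth locally finite partition of unity: $u=\sum\rho_ju_j$. Then
$$
\nabla u=\sum\rho_j\nabla u_j+\sum(u_j-\cL)\nabla\rho_j .
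$$
The last sum is locally $O(\kappa^2)$, so $u$ is a model on an open neighborhood of $K$. Choose an open set $U\supset K$ whose closure lies in that neighborhood. The best constant in (\ref{e:model}) on $U$, extended by $1$, is locally bounded on $\Lambda$. Take a continuous majorant, and then its maximum over $\cG$-orbits. This gives a continuous invariant function $C\ge1$ on $\Lambda$ for which (\ref{e:model}) holds on $U$. For the rest of this section $C$ denotes this function. It does not depend on $\varepsilon$.

Let $r(\gamma)$ be the supremum of those $r\le1$ for which the closed $r$-ball about $\gamma$ is complete. This is a positive continuous function. Put
$$
\varepsilon_1(\gamma)=\tfrac14\inf_{\gamma'}\bigl(\min\{\varepsilon(\gamma'),r(\gamma')\}+d(\gamma,\gamma')\bigr).
$$
Then $\varepsilon_1$ is positive, $\frac14$-Lipschitz on each component, and at most $\frac14\min\{\varepsilon,r\}$. By minimizing over orbits, choose a continuous invariant function $\eta$ with
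\begin{equation}\label{e:eta}
0<\eta\le\frac{\varepsilon_1}{4C^2(1+\kappa)},\qquad\hbox{and put}\quad\mu=\min\{\kappa,\eta\}.
\end{equation}

\noindent{\bf Step 3}. \textsf{There is a $C^1$ function $\chi:\Lambda\to[0,1]$, equal to $1$ near $K$ and supported in $U$, such that $\kappa\le\eta$ and $\kappa\|\nabla\chi\|\le\eta$ on its support.}

Cover $\Lambda$ by $\Lambda\setminus K$ and by open subsets of $U$ on which $C$, $1/\eta$ and the Hessian of $u$ are bounded. Take a partition of unity as in Lemma~\ref{l:approx}(a), and discard the functions assigned to $\Lambda\setminus K$. The remaining functions $\rho_1,\rho_2,\dots$ have sum $1$ near $K$.

Let $\beta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$, with $|\beta'|\le2$. For $a_j>0$ put
$$
\chi_j=\rho_j\,\beta\bigl(a_j\log\|\nabla u\|\bigr),
$$
which is understood to equal $\rho_j$ where $\nabla u=0$. This is a $C^1$ function. By (\ref{e:model}) we have $\kappa\le C\|\nabla u\|$. So on the support of $\chi_j$,
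$$
\kappa\le Ce^{-1/a_j},\qquad\kappa\|\nabla\chi_j\|\le Ce^{-1/a_j}\|\nabla\rho_j\|+2Ca_j\|{\rm Hess}\,u\| .
$$
For small $a_j$ both right sides are at most $2^{-j}\eta$ there. By local finiteness, $\chi=\sum\chi_j$ has the required properties.

\vspace{2mm}
\noindent{\bf Step 4}. \textsf{An invariant $C^k$ model on $\Lambda$.}

The function $v=\cL+\chi(u-\cL)$ is $C^1$ on $\Lambda$ and $C^k$ near $K$. It satisfies $|v-\cL|\le C\kappa\mu$ and
$$
\nabla v=(1-\chi)\nabla\cL+\chi\nabla u+e,\qquad\|e\|=|u-\cL|\,\|\nabla\chi\|\le C\eta\mu .
$$
By Lemma~\ref{l:approx}(b) there is $\tilde v\in C^k(\Lambda)$, equal to $v$ near $K$, with $|\tilde v-v|\le\kappa\mu$ and $\|\nabla\tilde v-\nabla v\|\le\eta\mu$. Recall that $\kappa=\mu$ on the support of $\chi$, and note that $(C+1)\eta\le1/(2C)$. It follows that the inequalities
\begin{equation}\label{e:final}
|\cE-\cL|\le2C\kappa\mu,\qquad\|\nabla\cE-\nabla\cL\|\le3C\mu,\qquad\ip{\nabla\cE}{\nabla\cL}\ge\frac{\kappa^2}{2C}
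\end{equation}
hold with $\tilde v$ in place of $\cE$.

Define $\cE(\gamma)=\int_\cG\tilde v(T\gamma)\,dT$, using the normalized Haar measure. This function is invariant, and it is $C^k$ by Lemma~\ref{l:approx}(c). The conditions (\ref{e:final}) are convex in $\cE$, and $\cL,\kappa,\mu,C$ and the metric are invariant. Hence $\cE$ satisfies (\ref{e:final}). This gives (ii), with $4C$ in place of $C$. With (\ref{e:eta}) it also gives the last two bounds in (i).

\vspace{2mm}
\noindent{\bf Step 5}. \textsf{The conjugacy.}

For $s\in[0,1]$ put $\cL_s=(1-s)\cE+s\cL$ and $D_s=d\cL_s[\nabla\cL]$, so that $D_s\ge\kappa^2/(2C)$. Define invariant vector fields
$$
V_s=\frac{\cE-\cL}{D_s}\,\nabla\cL\quad\hbox{on }\Lambda\setminus K,\qquad V_s=0\quad\hbox{on }K .
$$
By (\ref{e:final}), $\|V_s\|\le4C^2\mu\le\min\{4C^2\kappa,\varepsilon_1\}$. In particular $V$ is jointly continuous.

We claim that $V_s$ is locally Lipschitz, uniformly in $s$. Work in a small coordinate ball, and write ${\rm lip}\,A(a)=\limsup_{b\to a}\|A(b)-A(a)\|/\|b-a\|$. We have $\cE-\cL=O(\kappa^2)$ and ${\rm lip}(\cE-\cL)=O(\kappa)$. The factors $d\cL_s$ and $\nabla\cL$ of $D_s$ are both Lipschitz and $O(\kappa)$, so ${\rm lip}\,D_s=O(\kappa)$. Hence, off $K$, the quotient $(\cE-\cL)/D_s$ is bounded and its ${\rm lip}$ is $O(1/\kappa)$. Therefore ${\rm lip}\,V_s=O(1)$ off $K$. The same holds on $K$, because $\|V_s\|=O(\kappa)$ and $\kappa$ is Lipschitz. A map on a convex set with everywhere bounded ${\rm lip}$ is Lipschitz, as one sees by restricting it to segments. This proves the claim.

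Consider an integral curve that starts at $\gamma$ at any time in $[0,1]$ and runs in either direction. Its length $\ell$ satisfies $\ell'\le\varepsilon_1(\gamma)+\ell/4$, so $\ell<2\varepsilon_1(\gamma)$. The curve thus has finite length and stays in a complete ball. It therefore extends to all of $[0,1]$.

So $V$ generates an isotopy $\Psi_s$ of equivariant homeomorphisms of $\Lambda$, with $\Psi_0={\rm id}$. By Gronwall's inequality these maps and their inverses are locally Lipschitz. They fix $K$, where $\cE=\cL$. Along every other trajectory,
$$
\frac d{ds}\,\cL_s(\Psi_s\gamma)=\bigl(\cL-\cE+d\cL_s[V_s]\bigr)(\Psi_s\gamma)=0 .
$$
Hence $\Psi=\Psi_1$ satisfies $\cL\circ\Psi=\cE$. Since $V_s$ is a multiple of $\nabla\cL$, (i) follows.

\vspace{2mm}
\noindent{\bf Step 6}. \textsf{Proving {\rm(iii)} and {\rm(iv)}.}

Let $B'$ be the Hessian of $\cE$ at a nonconstant critical point. Evaluate the inequalities of (ii) at $\Phi(te)$ and let $t\to0$. By (A3) there is $c>0$ such that
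$$
c\|B'e\|\le\|Be\|,\qquad\ip{B'e}{Be}\ge c\|Be\|^2\qquad\hbox{for all }e\in H .
$$
So the self-adjoint operators $(1-s)B'+sB$ vanish on $H^0$. On $(H^0)^\perp$ they are bounded below in norm, hence invertible. Their negative spectral projections depend continuously on $s$, and so have constant rank. Near a constant curve, Step 1 and (ii) give $\|\nabla\cE\|\asymp\|y\|$, while $\cE=\cL\circ\Psi\ge0$. This proves (iii).

Suppose that $\cL$ satisfies the Palais--Smale condition. Then each set $K\cap\{\cL\le t\}$ is compact. So there is a continuous function $b:\R\to(0,\infty)$ with $C<b\circ\cL$ on $K$. We may assume from the start that
$$
\varepsilon\le\min\bigl\{1,\ \tfrac12\kappa+\max\{b\circ\cL-C,0\}\bigr\},
$$
since the right side is positive and continuous. Where $C\ge b\circ\cL$, (i) gives $\|\nabla\cE\|\ge\kappa/2$. Elsewhere (\ref{e:final}) gives $\|\nabla\cE\|\ge\kappa/(2\,b\circ\cL)$. As $|\cE-\cL|\le1$, every Palais--Smale sequence of $\cE$ is one of $\cL$. This proves (iv). \qed

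\section{Proof of Theorem~\ref{th:sharp}}\label{s:4}

(a) The operator $A=d\psi(0)$ is bounded below, so its range is closed. For $e\in H$ and small $t$ we have $te=\psi(\xi_t)=A\xi_t+o(t)$, because $\|\xi_t\|=O(t)$. So the range is also dense, and $A$ is invertible.

By (A1), $f(A\xi)-f(\psi\xi)=o(\|\xi\|^2)$. Since $f\circ\psi$ is $C^2$, the function $f$ has a second order Taylor expansion at $0$. Restricting to lines and using (A3) identifies it:
\begin{equation}\label{e:taylor}
f(\xi)=f(0)+\tfrac12\ip{B\xi}{\xi}+o(\|\xi\|^2).
\end{equation}
Fix $t_0\in(0,1)$ and $v\in\R^n$. For small $s>0$ define $\xi_s$ by $\xi_s(0)=0$ and $\dot\xi_s=({\bf 1}_{[t_0,t_0+s]}-s)v$. Then $\xi_s(1)=0$, so $\theta\xi_s=\xi_s$. Moreover $\|\xi_s\|_\infty=O(s)$ and $\|\xi_s\|^2=O(s)$. Subtracting the vanishing term $df(0)\xi_s$, we find
\begin{align*}
f(\xi_s)-f(0)&=s\bigl[L(t_0,0,v)-L(t_0,0,0)-L_v(t_0,0,0)\cdot v\bigr]+o(s),\\
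\ip{B\xi_s}{\xi_s}&=s\,L_{vv}(t_0,0,0)[v,v]+o(s).
\end{align*}
By (\ref{e:taylor}), $L(t_0,0,\cdot)$ is a polynomial of degree two. Hence so is $F^2(\gamma_0(t_0),\cdot)$, and by homogeneity it is a quadratic form. The cases $t_0=0,1$ follow by continuity.

\vspace{2mm}
(b) Let $M=\R^2$ with the Euclidean metric $g$, let $p=k+\frac12$, and take
$$
F^2=(1+|x_2|^p)v_1^2+v_2^2,\qquad N=\{x_1=0\}\times\{x_1=1\},\qquad\gamma_0(t)=(t,0).
$$
Here $\ip{B\xi}{\xi}=2\int|\dot\xi|^2$. So $H^-=0$, and $H^0$ consists of the constants $(0,x)$. The functional $df(0,x)$ is a multiple of $\eta\mapsto\int\eta_2=\ip{(0,1)}{\eta}$. Hence $h=0$ and $\cL^\circ(x)=1+|x|^p$.

Suppose that $u=f\circ\psi-1$ is $C^{k+1}$. By Theorem~\ref{th:point} there is a bi-Lipschitz local homeomorphism $\xi\mapsto(x,y)\in\R\times H^+$, fixing $0$, with $u(\xi)=|x|^p+\|y\|^2$. Let $B'\ge0$ be the Hessian of $u$ at $0$.

Assume that $\ip{B'\xi}{\xi}\le\epsilon^2\|\xi\|^2$ on some $2$-plane. For small $r$, the disc of radius $r$ in this plane is mapped into $\{|x|\le Cr,\ \|y\|\le\epsilon r\}$. The disc contains at least $c\epsilon^{-2}$ points whose images are $4\epsilon r$-separated. The $x$-coordinates of these images are $2\epsilon r$-separated, so there are at most $C\epsilon^{-1}$ of them. This is impossible for small $\epsilon$. Hence the spectral subspace of $B'$ for $[0,\epsilon^2]$ has dimension at most one. Thus $B'$ is Fredholm and $\dim\ker B'\le1$.

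We claim that $u(\xi)\ge c\|\xi\|^k$ near $0$. This is clear if $\ker B'=0$. Otherwise write $\xi=(s,\xi')$, where $s$ is the coordinate along the kernel. By the implicit function theorem, $u(s,\cdot)$ has a minimum at a point $a(s)=O(s)$, and
$$
u(s,\xi')\ge u^\circ(s)+c\|\xi'-a(s)\|^2,\qquad u^\circ(s):=u(s,a(s)).
$$
The function $u^\circ$ is $C^{k+1}$, as in Step 1 of Section~\ref{s:2.2}. Since $u^\circ(s)\ge c|s|^p$, one of its Taylor coefficients of order at most $k$ is nonzero. So $u^\circ(s)\ge c|s|^k$, and the claim follows. But along $\{y=0\}$ we have $u\asymp\|\xi\|^p$ with $p>k$, a contradiction. \qed

\section{Some lemmas}\label{s:5}

\begin{lemma}\label{l:radial}
Let $Z,Y$ be Hilbert spaces, and let $q:{\bf B}_\delta(Z)\times{\bf B}_\delta(Y)\to\R$ be differentiable in $y$. Suppose that $\nabla_yq$ is Lipschitz in $(z,y)$ and that
$$
q(z,0)=0,\qquad\nabla_yq(z,0)=0,\qquad\ip{\nabla_yq(z,y)}{y}\ge c\|y\|^2 .
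$$
Put $\Theta(z,y)=(z,\sqrt{q(z,y)}\,y/\|y\|)$ and $\Theta(z,0)=(z,0)$. Then $\sqrt q\asymp\|y\|$, and $\Theta$ is bi-Lipschitz onto its image, which is a neighborhood of $0$.
\end{lemma}

\pf Put $r=\sqrt q$. Integration along rays gives $r\asymp\|y\|$ and $|q(z,y)-q(z',y)|\le C\|z-z'\|\|y\|$. Also $\|\nabla_yr\|\le C$ for $y\ne0$. So $r$ is Lipschitz. For a unit vector $e$ and $s>0$ we have $\partial_sr(z,se)\ge c$. Hence $\Theta$ is injective, and its image contains ${\bf B}_\delta(Z)\times{\bf B}_{c\delta}(Y)$.

Let $y=se$ and $y'=s'e'$, with unit vectors $e,e'$ and $0\le s\le s'$. Write $r=r(z,y)$ and $r'=r(z',y')$. Then
$$
\|y-y'\|^2=(s-s')^2+ss'\|e-e'\|^2,\qquad\|re-r'e'\|^2=(r-r')^2+rr'\|e-e'\|^2 .
$$
Since $rr'\asymp ss'$, the map $\Theta$ is Lipschitz. Its inverse is Lipschitz because
$$
c(s'-s)\le r'-r(z',se')\le|r'-r|+C\|z-z'\|+C\sqrt{ss'}\,\|e-e'\| .
$$
\qed

The next lemma gains one derivative by mollifying at a variable scale, in the manner of Whitney's extension theorem.

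\begin{lemma}\label{l:reg}
Let $Z$ be a Euclidean space and $Y$ a Hilbert space. Let $h$ be a $C^l$ map from a neighborhood of $0\in Z$ to $Y$, where $1\le l<\infty$ and $h(0)=0$. Put $w_0(x,y)=y-h(x)$. Then near $0\in Z\times Y$ there is a $C^l$ map $w$ into $Y$ such that $w-w_0=o(\|w_0\|)$, $dw=dw_0$ on $\{w_0=0\}$, and $\ip{Jw}{w}$ is $C^{l+1}$ for every bounded self-adjoint operator $J$ on $Y$.
\end{lemma}

\pf We may assume that $h$ is defined on $Z$ and has compact support. Fix a kernel in $C_c^\infty(Z)$ with integral $1$ whose moments of orders $1,\dots,l$ vanish. Let $h_j$ be the convolution of $h$ with this kernel at scale $2^{-j}$. Taylor's formula and the uniform continuity of $d^lh$ give
\begin{equation}\label{e:moll}
\|d^i(h_j-h)\|_\infty=o(2^{-j(l-i)})\quad(0\le i\le l),\qquad\|d^{l+1}h_j\|_\infty=o(2^j).
\end{equation}
Choose $j_0$ such that $\|h_j-h\|_\infty\le2^{-j-1}$ for $j\ge j_0$. Let $\beta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$. Put
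$$
\beta_j(x,y)=\beta\bigl(4^j\|y-h_j(x)\|^2\bigr),\qquad w=y-h_{j_0}-\sum_{j\ge j_0}\beta_j\,(h_{j+1}-h_j).
$$
Let $r=\|w_0\|$. Then $\beta_j=1$ where $r\le2^{-j-1}$, and $\beta_j=0$ where $r\ge2^{-j+2}$. By (\ref{e:moll}) and the chain rule, $\|d^i\beta_j\|\le C2^{ij}$ for $i\le l+1$.

On $\{r=0\}$ the sum telescopes, and $w=0$. On the open set $\{2^{-m-2}<r<2^{-m}\}$, with $m\ge j_0$, we have
$$
w=y-h_m-\sum_{j=m}^{m+3}\beta_j\,(h_{j+1}-h_j).
$$
So $w$ is smooth where $r>0$. Leibniz' rule gives, uniformly as $r\to0$,
$$
d^i(w-w_0)=o(r^{l-i})\quad(0\le i\le l),\qquad d^{l+1}w=o(1/r).
$$
Since $r$ is Lipschitz, induction on $i$ shows that $w-w_0$ is $C^l$, and that its derivatives of order at most $l$ vanish on $\{r=0\}$.

The $l$-th derivative of $\ip{Jw}{w}$ is $2\ip{Jw}{d^lw}$ plus terms of class $C^1$. Consider $A=\ip{Jw}{d^lw}$. At a point of $\{r=0\}$ the first factor vanishes and is differentiable, and the second is continuous. So $A$ is differentiable there, with $dA=\ip{J\,dw}{d^lw}$. Where $r>0$ the derivative has the additional term $\ip{Jw}{d^{l+1}w}$, which tends to $0$ with $r$. Hence $A$ is $C^1$. \qed

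We use the following theorem of Moulis \cite{Mou}; see also \cite{Az}. {\it If $v$ is a real $C^1$ function on a separable Hilbert space and $\epsilon>0$, there is a $C^\infty$ function $v'$ with $|v-v'|\le\epsilon$ and $\|dv-dv'\|\le\epsilon$ everywhere.}

\begin{lemma}\label{l:approx}
\begin{description}
\item[(a)] Every open cover of $\Lambda$ has a subordinate, countable, locally finite, smooth partition of unity, each member of which has bounded gradient.
\item[(b)] Let $K\subset\Lambda$ be closed, let $v\in C^1(\Lambda)$ be $C^k$ on an open set $U_0\supset K$, and let $\delta$ be positive and continuous on $\Lambda\setminus K$. Then there is $\tilde v\in C^k(\Lambda)$, equal to $v$ near $K$, with $|\tilde v-v|+\|\nabla\tilde v-\nabla v\|\le\delta$ on $\Lambda\setminus K$.
\item[(c)] If $\cG$ is a symmetry group and $v\in C^k(\Lambda)$, then $\int_\cG v\circ T\,dT$ is $C^k$, and it may be differentiated under the integral sign.
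\end{description}
\end{lemma}

\pf (a) Choose smooth radial bump functions $b_j:\Lambda\to[0,1]$ in small coordinate balls. Each should have bounded gradient and be supported in a member of the cover. By the Lindel\"of property, countably many can be chosen so that the interiors of the sets $\{b_j=1\}$ cover $\Lambda$. Take $\rho_j=b_j\prod_{i<j}(1-b_i)$.

(b) Cover $\Lambda$ by $U_0$ and by small coordinate balls disjoint from $K$. Choose these balls so that on each of them $\delta$ is bounded below, the metric is equivalent to the constant one, and $v$ agrees with a $C^1$ function on the model space. Take $\rho_1,\rho_2,\dots$ as in (a). If $\rho_j$ is assigned to $U_0$, put $v_j=v$. Otherwise Moulis' theorem gives a smooth function $v_j$ on the corresponding ball with
$$
(1+\|\nabla\rho_j\|)\,|v_j-v|+\|\nabla v_j-\nabla v\|\le2^{-j}\delta .
$$
Then $\tilde v=\sum\rho_jv_j$ has the required properties.

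(c) Let ${\rm Exp}$ be the exponential map of the Riemannian manifold $\Lambda$, and put $W=v\circ{\rm Exp}$. This is a $C^k$ function on an invariant neighborhood of the zero section of $T\Lambda$. Fix $\gamma$. In the chart ${\rm Exp}_\gamma$, the function $v\circ T$ is $\xi\mapsto W(T_*\xi)$. Its $i$-th derivative is the $i$-th fiber derivative of $W$ at $T_*\xi$, composed with the linear isometry $T_*$. Evaluated on fixed vectors, it is continuous in $T$.

Cover $\cG$ by finitely many closed sets, on each of which $T\gamma$ stays in one trivializing chart of $T\Lambda$. For each $\xi_0$ the set $\{T_*\xi_0\mid T\in\cG\}$ is compact, and the fiber derivatives of $W$ are continuous. Hence the $i$-th derivatives above are bounded and norm-continuous at $\xi_0$, uniformly in $T$. This justifies differentiation under the integral sign to each order $i\le k$, and shows that the resulting derivatives are continuous. \qed

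\section{Proof of Theorem~\ref{th:appl}}\label{s:6}

Let $g$ be $\II$-invariant and let $N=G(\II)$. Then $\Lambda$ is complete, and it is homotopy equivalent to $C^0(I,M)^\II$ by \cite[Theorem 1.3]{Gr}.

\subsection{Basic facts}

The functional $\cL$ satisfies the Palais--Smale condition. Indeed, a Palais--Smale sequence has a subsequence that converges uniformly. In the chart $\EXP_{\gamma_0}$ at a nearby smooth curve $\gamma_0\in\Lambda$, this subsequence is bounded in $H_V$. Then (\ref{e:garding}) shows that it is a Cauchy sequence.

Every nonconstant critical point $\gamma$ is periodic. To see this, let $\mathbb T$ be the closure of the shifts in the compact abelian Lie group (\ref{e:group}). The orbit $\mathbb T\gamma$ is a torus of critical points of equal speed. Its $\R$-orbits are the cosets of a dense one-parameter subgroup, and they represent distinct invariant geodesics. There are only finitely many of them, so the torus is a circle.

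Let $c$ be one of the finitely many invariant geodesics, parametrized with unit speed. Let $\alpha$ be its least period, and let $\beta\in(0,\alpha]$ satisfy $\II\circ c=c(\cdot+\beta)$. Then $c$ gives the critical orbits
$$
\cO_m=\R\cdot\gamma_m,\qquad\gamma_m(t)=c(\tau_mt),\qquad\tau_m=\beta+m\alpha,\quad m=0,1,2,\dots
$$
All nonconstant critical points arise in this way. Since $\cL(\gamma_m)=\tau_m^2$, each sublevel contains only finitely many of these orbits.

Let $H_m$ be the fiber (\ref{e:normal}) at $\gamma_m$, and let $f_m=\cL\circ\EXP|_{H_m}$. Write $H_m^0$ and $\cL_m^\circ$ for its null space and reduced function, and $\lambda_m$ and $\nu_m$ for its index and nullity. The gradient of $\cL$ vanishes along the $C^1$ curve $\cO_m$. By (A1) and (A3), $\dot\gamma_m$ therefore lies in the kernel of the second variation on $T_{\gamma_m}\Lambda$. So this form has index $\lambda_m$ and kernel $H_m^0\oplus\R\dot\gamma_m$.

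We check that $0$ is an isolated critical point of $\cL_m^\circ$. Let $x$ be a small critical point, and put $\xi=x+h(x)$ and $\gamma=\EXP_{\gamma_m}\xi$. Then $\xi$ is small in $C^1$, and there is $a\in\R$ such that
$$
d\hat f(\xi)\eta=a\int_0^1g(\eta,\dot\gamma_m)\,dt\qquad\hbox{for all }\eta\in T_{\gamma_m}\Lambda .
$$
By the corresponding Euler--Lagrange equation, the momentum of $\gamma$ is $C^1$ on $\R$. Hence $\gamma$ is $C^2$, and $s\mapsto s\cdot\gamma$ is a $C^1$ curve in $\Lambda$ on which $\cL$ is constant. Its velocity $\eta$, read in the chart, is uniformly close to $\dot\gamma_m$. Inserting this $\eta$ gives $a=0$. So $\gamma\in\cO_m$ and $x=0$. By (\ref{e:gradsize}), $0$ is also an isolated critical point of $f_m$, and $f_m$ satisfies the Palais--Smale condition on a small closed ball.

For an isolated critical set $A$ of a function $u$ at level $t$, the critical groups are
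$$
C_q(u,A)=H_q\bigl(\{u\le t\}\cap U,\ (\{u\le t\}\cap U)\setminus A\bigr),
$$
where $U$ is a neighborhood of $A$. We use two standard facts \cite{GM1}, \cite[Chapter 8]{MW}. The critical groups of an isolated critical point of a $C^2$ function on $\R^\nu$ are finite dimensional, and vanish in degrees outside $[0,\nu]$. Adding a nondegenerate quadratic form of index $\lambda$ in new variables shifts them by $\lambda$. So Theorem~\ref{th:orbit} gives $C_q(f_m,0)\cong C_{q-\lambda_m}(\cL^\circ_m,0)$.

The pair defining $C_*(\cL,\cO_m)$ is a mapping torus of the pair defining $C_*(f_m,0)$. The Wang sequence therefore gives
\begin{equation}\label{e:wang}
\dim C_q(\cL,\cO_m)\le\dim C_{q-\lambda_m}(\cL^\circ_m,0)+\dim C_{q-\lambda_m-1}(\cL^\circ_m,0).
\end{equation}
In particular, $C_q(\cL,\cO_m)=0$ unless $\lambda_m\le q\le\lambda_m+\nu_m+1$.

\subsection{The iterates}

Rescale time so that fields along $\gamma_m$ become fields along $c$. The group $\Gamma=\Z^2$ acts on fields along $c$ through the commuting operators
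$$
({\sf a}\xi)(t)=\II_*^{-1}\xi(t+\beta),\qquad({\sf b}\xi)(t)=\xi(t+\alpha).
$$
Write ${\sf m}$ for the mean value over $\R$ of a periodic function. Then $H_m$ consists of the $H^1_{\rm loc}$ fields with ${\sf a}{\sf b}^m\xi=\xi$ and ${\sf m}(g(\xi,\dot c))=0$. On it,
\begin{equation}\label{e:mean}
\|\xi\|^2={\sf m}\bigl(|\xi|^2+\tau_m^2|\nabla^g_{\dot c}\xi|^2\bigr),\qquad f_m(\xi)=\tau_m^2\,{\sf m}\Bigl(F^2\bigl(\tfrac d{dt}\exp_c\xi\bigr)\Bigr).
\end{equation}
So $\Gamma$ acts orthogonally on $H_m$ and preserves $f_m$.

In a parallel frame along $c$, the Jacobi equation is
$$
\tfrac d{dt}(L_{vv}\dot\xi+L_{vx}\xi)=L_{xv}\dot\xi+L_{xx}\xi .
$$
It is equivalent to a first order linear system with continuous coefficients. Its solutions on $\R$ form a $\Gamma$-invariant space $\mathscr J$ of dimension $2n$. This space contains every $H_m^0\oplus\R\dot c$, so $\nu_m+1\le2n$.

\begin{proposition}\label{p:bound}
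The total dimension of $C_*(\cL_m^\circ,0)$ is bounded independently of $m$.
\end{proposition}

\pf Let $S_m\subset\Gamma$ be the subgroup acting trivially on $H^0_m$. The action on $H_m^0$ is orthogonal, so $H_m^0\otimes\mathbb C$ is spanned by joint eigenvectors. At most $2n$ characters of $\Gamma$ have an eigenvector in $\mathscr J\otimes\mathbb C$, and $S_m$ is an intersection of kernels of some of them. Hence only finitely many subgroups occur as $S_m$.

Let $S=S_m$. The fixed space $H_m^S$ contains $H_m^0$ and is preserved by $\nabla f_m$. By property (iv), the splitting of $f_m$ restricts to $H_m^S$, with the same reduced function. So $C_*(\cL_m^\circ,0)$ and $C_*(f_m|_{H_m^S},0)$ have the same total dimension.

Since ${\sf a}{\sf b}^m\in S$, the space $H_m^S$ consists of all $S$-invariant $H^1_{\rm loc}$ fields with ${\sf m}(g(\xi,\dot c))=0$. By (\ref{e:mean}), this space, its topology, and the function $\tau_m^{-2}f_m$ on it depend only on $S$. So the total dimension takes only finitely many values. \qed

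\begin{lemma}\label{l:index}
Either $\lambda_m+\nu_m+1\le n$ for all $m$, or there is $\bar\jmath>0$ such that $|\lambda_m-m\bar\jmath|\le n+\bar\jmath$ for all $m$.
\end{lemma}

\pf Let $i(t)$ be the index of the second variation along $c|_{[0,t]}$, on fields vanishing at both ends. Put $j_m=i(m\alpha)$. Vanishing at one more point is a condition of codimension $n$. Hence
$$
j_m+j_{m'}\le j_{m+m'}\le j_m+j_{m'}+n,\qquad j_m\le i(\tau_m)\le\lambda_m\le i(\tau_m)+n\le j_{m+1}+n .
$$
By Fekete's lemma, $\bar\jmath=\lim j_m/m$ exists and $m\bar\jmath-n\le j_m\le m\bar\jmath$. If $\bar\jmath>0$, the second alternative follows.

If $\bar\jmath=0$, then all $j_m$ vanish. So the second variation is nonnegative on all compactly supported fields along $c$. A compactly supported field on which it vanishes is then a solution of the Jacobi equation on $\R$, and is therefore zero. Thus the form is positive definite on $\{\xi\in T_{\gamma_m}\Lambda\mid\xi(0)=0\}$. This subspace has codimension $n$, which gives the first alternative. \qed

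\subsection{Completing the proof}

Let $q>n$. In the first alternative of Lemma~\ref{l:index}, all the groups $C_q(\cL,\cO_m)$ vanish. In the second, $C_q(\cL,\cO_m)\ne0$ implies $|q-m\bar\jmath|\le3n+\bar\jmath$, which holds for at most $6n/\bar\jmath+3$ values of $m$. There are only finitely many geodesics $c$. By (\ref{e:wang}) and Proposition~\ref{p:bound}, there is thus a constant $A$ such that
$$
\sum_{\cO}\dim C_q(\cL,\cO)\le A\qquad\hbox{for all }q>n,
$$
where the sum runs over all nonconstant critical orbits.

By Theorem~\ref{th:global}(iii) and (iv), for small $a>0$ the sublevel $\{\cL\le a\}$ deformation retracts onto the manifold ${\rm Fix}(\II)$ of constant curves. Its homology vanishes in degrees $q>n$. For regular values $0<a<b$, the Morse inequalities for isolated critical orbits state that
$$
\dim H_q(\{\cL\le b\},\{\cL\le a\})\le\sum_{a<\cL(\cO)<b}\dim C_q(\cL,\cO);
$$
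see \cite{GM2} and \cite[Chapter I]{Ch}. The usual deformations are available here: away from the orbits one uses the locally Lipschitz gradient and the Palais--Smale condition, and near an orbit one uses the gradient flow in the fibers of $N\cO$, in each of which the critical point is isolated.

Hence $\dim H_q(\{\cL\le b\})\le A$ for all $q>n$ and all regular values $b$. Letting $b\to\infty$ gives $\dim H_q(\Lambda)\le A$ for all $q>n$. \qed

\end{document}
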